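# Omission-based Plan Shortening for STRIPS with One Precondition and One Effect

Claude

*Autonomous unpublished manuscript*

**Abstract.** Omitting part of a system yields an over-approximation, which is useful when the omitted part can be put back cheaply. We describe in these terms a way to shorten plans of propositional STRIPS tasks whose actions have one precondition and one effect. Whether plan existence for these tasks is in NP has been open since the work of Bylander (1994). We do not settle this question for all tasks. We prove that long plans can have only one cause, namely causal chains of different goals that take turns on the same literal. If a task with $n$ variables has a plan in which this happens $r$ times, then it has a plan of length $O((r+n^2)n^{12})$. As a consequence, plan existence is NP-complete when no cycle of the literal graph leads to two goals. We also obtain polynomial solutions for path finding on individual directed roadmaps in which every location is shared by at most two agents.

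## 1 Introduction

Abstraction simplifies a problem by discarding information. Saribatur and Eiter (2020) developed a particularly direct form of it for answer set programs. Atoms are omitted in such a way that every solution survives. The abstraction is *faithful* if no spurious solutions appear, and otherwise some atoms must be put back. The atoms that suffice to preserve unsolvability form a *blocker*.

We borrow this vocabulary, and a simple form of omission, in bounding the length of plans. Let $\mathrm{STRIPS}^1_1$ denote propositional planning with one precondition literal and one effect literal per action. Plan existence is NP-hard for this class (Bylander 1994), and it is PSPACE-complete with two preconditions (Jonsson et al. 2014). Membership in NP is open. Edelkamp et al. (2026) conjecture that shortest plans are never exponentially long. Their upper bound, under a mild assumption on the actions, is $3\cdot 2^{n-2}$.

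Since an action has a single precondition, each goal is supported by a single chain of actions. The chains interact in two ways. They may *conflict*, by needing complementary literals, and they may *share* a literal. Conflicts can force a chain to run through a cycle many times, and each round can force further rounds on other chains. We show that conflicts alone never make this effect superpolynomial. Repeated sharing remains unresolved, so the result falls short of a full solution of Bylander's problem.

The contributions are as follows.

- We give a condition under which a group of chains can be omitted for some time and then put back with $O(n^2)$ actions.
- We organize the groups that obstruct other chains into a forest of blockers, and we bound how often a shortest plan passes a blocker.
- We deduce that chains on disjoint sets of literals can always be completed in $O(n^{12})$ steps, if they can be completed at all (Theorem 9). Their cycles and conflicts are unrestricted.
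- For arbitrary $\mathrm{STRIPS}^1_1$ tasks, we bound the plan length in terms of the number of *recaptures*, where a chain returns to a literal that another chain has used in the meantime (Theorem 10). This reduces the existence of polynomial plans to a bound on recaptures.

**Organization.** Section 2 describes plans by moving tokens. Section 3 introduces omission and its basic properties. Blockers are constructed in Section 4, and Section 5 uses them to modify runs. The main results are derived in Section 6. Section 7 discusses the remaining case, Section 8 covers related work, and Section 9 concludes.

## 2 Preliminaries

A *task* has $n$ Boolean variables, and thus $2n$ literals. The complement of a literal $p$ is $\bar p$. An *action* is a pair $(p,q)$ of distinct literals. It is applicable if $p$ holds, and it makes $q$ true without changing any other variable. The initial state $I$ contains one literal of each variable, and the goal $G$ is a consistent set of literals. A *plan* is a sequence of actions that leads from $I$ to a state containing $G$. The *literal graph* has an arc $p\to q$ for each action $(p,q)$.

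A *regression* starts with one token on each literal of $G$. A step selects an action $(p,q)$ such that $q$ carries a token and no other token is on $\bar p$, and it moves this token to $p$. If $p$ already carries a token, the moving token disappears, and the step is a *merge*. The regression is *successful* if it ends with all tokens on literals of $I$. The route of a token is the causal chain of its goal, read backwards.

**Proposition 1.** *A task has a plan of length at most $m$ iff it has a successful regression of length at most $m$.*

*Proof.* Let $C$ be the set of occupied literals, which is always consistent. If $q\in C$ and a state contains $(C\setminus\{q\})\cup\{p\}$, then $(p,q)$ is applicable and yields a state containing $C$. Hence a successful regression, read backwards, is a plan.

Conversely, scan a plan from its end, keeping $C$ true in the current state. Skip an action if its effect is not in $C$, and otherwise take the corresponding step. In both cases the resulting set holds in the preceding state, so it is consistent. At the end it is contained in $I$. ∎

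**Definition 1.** A step that is not a merge is a *handover* if the token enters a literal whose most recent occupant was another token. A handover is a *recapture* if the entering token has occupied this literal before.

**Example 1.** Consider the actions $(b,a)$, $(c,b)$, $(a,c)$ and $(e,\bar b)$, with $I=\{\bar a,\bar b,c,e\}$ and $G=\{a,\bar b\}$. The token $x$ starting on $a$ can move around the cycle $a,b,c$, but at first the token $y$ on $\bar b$ is in its way. A successful regression moves $y$ to $e$ and then $x$ via $b$ to $c$. It has no handover.

## 3 Abstraction by Omission

We first study regressions without handovers and merges.

**Definition 2.** A *separated system* $M$ consists of a set of tokens and, for each token $x$, a digraph $D_x$. The vertex sets $T_x$ of these digraphs are pairwise disjoint sets of literals. A *placement* $S$ puts each token $x$ on a literal $S(x)\in T_x$ such that no two tokens are on complementary literals. A *run* is a sequence of placements in which each *move* takes one token $x$ along an arc of $D_x$.

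A system that has a placement has at most $n$ tokens. A run is *shortest* if no run with the same first and last placements has fewer moves.

For a set $Z$ of tokens, $\mathit{omit}(M,Z)$ is the system without the tokens in $Z$. It over-approximates $M$: deleting the moves of $Z$ from a run of $M$ gives a run of $\mathit{omit}(M,Z)$. The converse can fail, as the omitted tokens may be unable to get out of the way.

**Definition 3.** In a placement $S$, token $x$ *points to* token $y\neq x$ if $\overline{S(x)}\in T_y$. The placement is *acyclic* if this relation has no cycle.

Each token points to at most one token. A token to which nobody points can move freely in its digraph.

### 3.1 Properties of Shortest Runs

A *visit* is a maximal interval of a run during which a token stays on one literal.

**Lemma 2.** *In a shortest run, between any two visits of a token to a literal $p$, another token visits $\bar p$.*

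*Proof.* Otherwise the token could wait on $p$ from the first visit to the second. ∎

**Lemma 3.** *After removing at most $8n$ moves, a shortest run falls into at most $8n+1$ stretches. Each stretch is a shortest run of some separated system, and all its placements are acyclic in that system.*

*Proof.* Call a visit to $p$ *inner* if another token visits $\bar p$ both before and after it, and *outer* otherwise. By Lemma 2, an outer visit is the first or the last visit to its literal. There are thus at most $4n$ outer visits. Remove the at most $8n$ moves that begin or end one of them.

In each remaining stretch, the tokens on outer visits do not move. Omit them, and delete the complements of their literals from the other digraphs. The stretch is a shortest run of the resulting system, and all its tokens are on inner visits throughout.

Suppose that at some time the tokens $x_1,\dots,x_k$ form a cycle. That is, $x_i$ is on $p_i$ and $\bar p_i\in T_{x_{i+1}}$, with indices modulo $k$. We shorten the original run. For every $i$, let $x_{i+1}$ wait on $\bar p_i$ from its last earlier visit to this literal until its first later one. Both visits exist because the current visit of $x_i$ is inner.

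By Lemma 2, the only visit to $p_i$ during this waiting period is the current visit of $x_i$. That visit has been deleted, because $x_i$ now waits on $\bar p_{i-1}$ across it. Note that $\bar p_{i-1}\ne p_i$, since $x_{i-1}$ and $x_i$ are not on complementary literals. Hence no conflict arises, and we obtain a shorter run, a contradiction. ∎

### 3.2 Faithful Abstractions

We next identify groups of tokens that can be put back in any acyclic placement.

**Definition 4.** A *frame* is a separated system whose digraphs are strongly connected. Their vertex sets are called *tracks*. A literal of a track is a *link* if its complement lies in the track of another token, and a *port* otherwise. The *units* of the frame are the connected components of the graph that joins linked tokens. Let $\Gamma$ be this graph together with a new vertex $\rho$, adjacent to all tokens that have a port. The frame is *robust* if $\Gamma$ is connected and $\Gamma-z$ is connected for every token $z$.

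We use the following theorem of Lempel et al. (1967). For every edge $\rho_0\rho_1$ of a 2-connected graph, the vertices can be ordered with $\rho_0$ first and $\rho_1$ last such that every other vertex has an earlier and a later neighbor.

**Lemma 4.** *Let $M$ be a robust frame.*

1. *$\mathit{omit}(M,Z)$ is robust for every $Z$.*
2. *Any acyclic placement of $M$ can be reached from any other by a run of at most $8n^2$ moves, all of whose placements are acyclic.*

*Proof.* (1) A link to an omitted token becomes a port. Thus a path to $\rho$ can be cut short just before its first omitted token.

(2) Replace $\rho$ by two adjacent vertices $\rho_0,\rho_1$, both joined to all tokens with a port. The resulting graph is 2-connected, so we may fix an order as above. Each token $x$ then has a literal $\mathit{lo}(x)$ that is a port or a link to an earlier token. It also has a literal $\mathit{hi}(x)$ that is a port or a link to a later token. Let $L$ be the acyclic placement that puts each $x$ on $\mathit{lo}(x)$.

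A token to which nobody points can walk along a simple path to any literal of its track. Such a walk creates no cycle, and it can be undone by another such walk. It therefore suffices to get from $L$ to a given acyclic placement $S$ by walks of this kind, where each token walks at most $2n$ times. The tracks have at most $2n$ literals in total, so this takes at most $4n^2$ moves in either direction.

List the tokens as $y_1,\dots,y_k$ such that in $S$ each points only to a token earlier in the list. Before stage $i$, the tokens $y_1,\dots,y_{i-1}$ are *fixed* on their positions in $S$, and all others are on their $\mathit{lo}$ literals. Stage $i$ has three steps.

1. Move the unfixed tokens that come after $y_i$ in the order to their $\mathit{hi}$ literals, starting with the last.
2. Move $y_i$ to $S(y_i)$ and fix it.
3. Return the tokens of step 1 to their $\mathit{lo}$ literals, starting with the first.

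Whenever a token walks, all earlier unfixed tokens are on $\mathit{lo}$ and all later ones are on $\mathit{hi}$. Fixed tokens point only to fixed tokens. Hence nobody points to the walking token. Each token walks at most twice in each of the at most $n$ stages. ∎

## 4 Blockers

Fix a separated system and an acyclic placement $S$. We build a robust frame around $S$ by adding the tokens one at a time. The order is chosen such that $x$ is added before $y$ whenever $x$ points to $y$ in $S$.

**Definition 5.** Let $v$ be the next token.

- A unit $U$ of the current frame is a *blocker* of $v$ if the complement of every port of $U$ lies in $T_v$. The set $Q_U\subseteq T_v$ of these complements is the *gate* of $U$.
- The *home* $H_v$ is the strongly connected component of $S(v)$ in $D_v$ after deleting the gates of all blockers of $v$.
- An *ear* is a walk in $D_v$ with both ends in $H_v$ and a nonempty interior outside $H_v$. It is *passable* if it misses at least one literal of each of these gates.

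If a passable ear exists, then $v$ is *loose*, and its track $K_v$ consists of $H_v$ and one such ear. Otherwise $v$ is *tight*, and $K_v=H_v$. We add $v$ to the frame with the digraph induced on $K_v$.

The home is well defined, because $v$ does not point to a token added earlier and so $S(v)$ is in no gate. Every ear meets a gate, as its interior would otherwise belong to $H_v$. The ports and links of a blocker always refer to the frame just before $v$ was added.

**Example 2 (Example 1 continued).** In the initial placement, $y$ points to $x$. The home of $y$ is $\{\bar b\}$, and $\{y\}$ is a blocker of $x$ with gate $\{b\}$. Thus $x$ is tight, with home $\{a\}$. If $y$ could also move from $e$ back to $\bar b$, its home would contain the port $e$. Then $x$ would have no blocker, its home would be $\{a,b,c\}$, and the two tokens would form one unit.

**Lemma 5.** *All frames of the construction are robust. The blockers are pairwise disjoint and contain only tight tokens.*

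*Proof.* Suppose the frame is robust before $v$ is added. Every old unit has a port whose complement is not in $K_v$. For a blocker of $v$, this holds because $H_v$ avoids its gate and the added ear, if any, is passable. For any other unit, it holds by definition. Moreover, $S(v)$ is a port of the new frame, so $v$ is adjacent to $\rho$.

Hence all old tokens are connected to $\rho$ in $\Gamma-v$. Now let $z$ be an old token, and take an old path to $\rho$ that avoids $z$. Its last edge comes from a port. Either this is still a port, or it has become a link to $v$ and we continue through $v$. So the new frame is robust.

Let $U$ be a blocker of $v$. It has a port whose complement lies in $T_v\setminus K_v$. This literal remains a port, and its complement does not belong to any later token. Consequently, no unit that contains $U$ is a blocker of a later token, and the blockers are disjoint. If $v$ is loose, its ear meets the gate of some blocker $U$. Then $v$ is in the same unit as $U$, and so it belongs to no blocker. ∎

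The next lemma will let us count the ears of a tight token with a single literal from each gate.

**Lemma 6.** *Let $v$ be tight, with gates $Q_1,\dots,Q_k$. There is a set $F$ with at most one literal from each gate such that every ear contains, for some $i$, a literal of $F\cap Q_i$ whose successor on the ear is not in $Q_i$.*

*Proof.* For $J\subseteq\{1,\dots,k\}$, call the gates $Q_i$ with $i\notin J$ *closed*. Let $W_J$ be the set of literals from which $H_v$ is reachable by a path that contains no literal of a closed gate. Let $F_J$ be the set of literals in closed gates that have an arc into $W_J$.

Start with $J=\emptyset$. While some closed gate $Q_i$ contains two literals $p_i,p_i'$ of $F_J$, add $i$ to $J$. The set $W_J$ only grows, and it then contains $p_i$ and $p_i'$. We claim the following invariant:

> From every literal of $W_J$ there is a path to $H_v$ inside $W_J$ that contains at most one of $p_j,p_j'$ for each $j\in J$.

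This is clear for $J=\emptyset$. When $i$ is added, follow a path to $H_v$ inside $W_{J\cup\{i\}}$ until it first meets $W_J\cup\{p_i,p_i'\}$. If it meets $p_i$ or $p_i'$, take an arc into $W_J$. Then continue as the invariant for $J$ provides. The initial part avoids all $p_j,p_j'$ with $j\in J$, and the final part avoids $Q_i$. This proves the claim.

Let $F=F_J$ for the final $J$. Suppose that an ear avoids all closed gates. Its first interior literal is then in $W_J$. Continuing from there by the invariant gives a passable ear, which is impossible. So every ear meets a closed gate. Its last literal in a closed gate has its successor in $W_J$, and this literal is as required. ∎

## 5 Refinement by Putting Blockers Back

We keep the construction of Section 4. A token is *absent* when it is not in its home, and an *absence* is a maximal interval in which it is absent.

Let $U$ be a blocker of $v$. A *departure from* $q\in Q_U$ is a move of $v$ from $q$ to a literal outside $Q_U$. By Lemma 5, the tracks of $U$ are its homes. Hence blockers are isolated in the following sense:

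> (∗) A token of $U$ that is at home can conflict only with another token of $U$ that is at home, or with $v$ on $Q_U$. When $v$ is on $Q_U$, it can conflict only with a token of $U$ that is at home.

Call a run *orderly* if, in each placement and for each blocker, the tokens of the blocker that are at home form no cycle of pointers.

### 5.1 Omitting a Blocker Temporarily

**Lemma 7.** *Let $d<d'$ be departures from $q\in Q_U$ in an orderly run. Suppose that*

- *every token of $U$ that is absent at $d$ stays absent until $d'$, and*
- *every token of $U$ that is at home at $d$ is at home at $d'$.*

*Then there is an orderly run with the same first and last placements in which $v$ waits on $q$ from $d$ to $d'$. It is obtained by deleting moves and inserting at most $8n^2$ moves inside homes. No token gains an absence, and no departure is created.*

*Proof.* Let $U^\circ$ be the set of tokens of $U$ that are at home at $d$. Delete the moves of $v$ from $d$ up to, but excluding, $d'$. Delete also all moves of $U^\circ$ between $d$ and $d'$.

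The tokens of $U^\circ\cup\{v\}$ now rest in positions that were compatible just before $d$. The other tokens of $U$ are absent throughout. By (∗), none of the remaining moves causes a conflict. This includes $d'$, whose target is outside $Q_U$.

Immediately after $d'$, we put $U^\circ$ back. The unit $U$ is a robust frame, so $U^\circ$ is one by Lemma 4(1). Its placements at $d$ and at $d'$ are acyclic, as the run is orderly. Lemma 4(2) connects them by at most $8n^2$ moves inside the homes. At this moment $v$ is outside $Q_U$ and the rest of $U$ is absent, so (∗) excludes conflicts. After these moves, the run continues unchanged.

In the modified interval, $v$ is absent until $d'$, and $U^\circ$ is at home in acyclic placements. Thus the run is orderly and no absence is created. A home is disjoint from the gates of its token, so no inserted move is a departure. ∎

We call this operation a *shortcut*. A single shortcut may lengthen the run. The point of the next proof is that polynomially many shortcuts remove all but polynomially many absences.

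### 5.2 Counting Absences

**Proposition 8.** *Let $R$ be a shortest run whose placements are all acyclic, and let the homes be constructed from any placement $S$ of $R$. Then every arc that leaves a home is used at most $74n^7$ times in $R$.*

*Proof.* Define weights by
$$s(v)=1+\sum_{U\text{ blocker of }v}s(U),\qquad s(U)=\sum_{z\in U}s(z).$$
The blockers are disjoint, and each consists of tokens added before the token it blocks. So these weights count the tokens in subtrees of a forest, and they are at most $n$.

The run $R$ is orderly. We modify it by treating the tokens in the order of the construction. Treating $v$ means treating, in turn, each $q\in Q_U$ for each blocker $U$ of $v$. We show by induction:

- (a) Treating $q\in Q_U$ takes at most $4s(U)^4$ shortcuts and leaves at most $4s(U)^4$ departures from $q$.
- (b) After a tight token $v$ has been treated, it has at most $4s(v)^4-2$ absences.

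By Lemma 7, later shortcuts preserve both bounds.

*Proof of (a).* Let $o(z)$ be the current number of absences of $z$. The tokens of $U$ are tight and have been treated, so (b) applies to them. Choose $x\in U$ of maximum weight, and put $\lambda=\sum_{z\in U\setminus\{x\}}o(z)$. Cut the run wherever a token of $U\setminus\{x\}$ enters or leaves its home. This gives at most $2\lambda+1$ pieces.

In each piece, we divide the departures from $q$ into groups. If $x$ is at home at some of them, then all departures from the first such one to the last such one form a group. The remaining departures of the piece are grouped by the absence of $x$ in which they occur.

Each group consists of consecutive departures. Summed over all pieces, the number of absences of $x$ that meet a piece is at most $o(x)+2\lambda$. Hence there are at most $o(x)+4\lambda+1$ groups.

If a group has more than one departure, its first and last ones satisfy the conditions of Lemma 7. We apply the shortcut to each such group, which leaves one departure per group. Finally,
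$$o(x)+4\lambda+1\;\le\;4s(x)^4+16\sum_{z\ne x}s(z)^4\;\le\;4\Big(s(x)^4+4s(x)^3\sum_{z\ne x}s(z)\Big)\;\le\;4s(U)^4 .$$

*Proof of (b).* At most two absences of $v$ touch an end of the run. Every other absence is the interior of an ear. By Lemma 6, it comes with a departure from a literal of $F$, and $F$ has at most one literal in each gate. By (a), the number of absences is at most
$$2+\sum_U 4s(U)^4\;\le\;2+4(s(v)-1)^4\;\le\;4s(v)^4-2 .$$

Let $R^*$ be the final run. All gates together contain at most $2n$ literals. By (a), we have therefore applied at most $8n^5$ shortcuts and inserted at most $64n^7$ moves. Since $R$ is shortest, at most $64n^7$ moves have been deleted.

Every ear, also of a loose token, contains a departure: take its last literal in a gate that it meets. So each token has at most $8n^5+2$ absences in $R^*$. A use in $R$ of an arc that leaves a home has either been deleted or begins an absence in $R^*$. There are thus at most $64n^7+8n^5+2\le 74n^7$ such uses. ∎

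## 6 Computational Complexity

**Theorem 9.** *In a separated system over $n$ variables, every shortest run has $O(n^{12})$ moves.*

*Proof.* By Lemma 3, it suffices to show that a shortest run $R$ with acyclic placements has $O(n^{11})$ moves. Call an arc *rare* if $R$ uses it at most $74n^7$ times. There are at most $4n^2$ arcs, so $R$ has $O(n^9)$ moves along rare arcs.

Consider a block of consecutive moves along arcs that are not rare, and construct the frame from its first placement. By Proposition 8, no token leaves its home within the block. Hence both ends of the block are acyclic placements of this frame, which is robust by Lemma 5. Lemma 4 connects them by at most $8n^2$ moves. As $R$ is shortest, the block has at most $8n^2$ moves. The bound $O(n^{11})$ follows. ∎

We now return to arbitrary tasks.

**Theorem 10.** *If a $\mathrm{STRIPS}^1_1$ task with $n$ variables has a successful regression with $r$ recaptures, then it has a plan of length $O((r+n^2)n^{12})$.*

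*Proof.* A handover that is not a recapture is the first visit of a token to a literal, so there are at most $2n^2$ of them. There are fewer than $n$ merges. Removing all handovers and merges thus leaves at most $r+2n^2+n$ pieces.

Within a piece, no literal is occupied by two different tokens. Let $D_x$ consist of the literals and steps that $x$ uses in the piece. Then the piece is a run of a separated system, and Theorem 9 replaces it by a run of length $O(n^{12})$ with the same ends. Reinserting the removed steps gives a successful regression of the stated length, and Proposition 1 gives the plan. ∎

A regression has no more recaptures than steps. Hence a class of $\mathrm{STRIPS}^1_1$ tasks has plans of polynomial length if and only if polynomially many recaptures suffice for its solvable tasks.

Call a task *goal-separated* if every literal on a cycle of the literal graph reaches at most one goal literal. Literals that lie on no cycle may serve any number of goals.

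**Corollary 11.** *Every solvable goal-separated task has a plan of length $O(n^{14})$. Plan existence for goal-separated tasks is NP-complete.*

*Proof.* A recaptured literal is visited twice by one token, so it lies on a cycle. It is also visited by two tokens, so it reaches two goal literals. Hence a goal-separated task has no recaptures, and Theorem 10 gives the length bound and membership in NP.

Hardness follows as in Bylander (1994). Given a CNF formula, use variables $t_i,f_i$ for its $i$-th variable and $c_j$ for its $j$-th clause, all initially false. The actions are $(\bar f_i,t_i)$ and $(\bar t_i,f_i)$, together with $(t_i,c_j)$ for each positive occurrence and $(f_i,c_j)$ for each negative occurrence. At most one of $t_i,f_i$ can become true. So all $c_j$ can be achieved iff the formula is satisfiable. The literal graph is acyclic, and the task is therefore goal-separated. ∎

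Theorem 9 also applies to multi-agent path finding. Suppose that each agent has its own directed roadmap on a common set of $n$ locations. Agents move one at a time, and no two may occupy the same location.

**Corollary 12.** *If every location belongs to the roadmaps of at most two agents, then every solvable instance has a solution with $O(n^{12})$ moves. In particular, solvability is in NP.*

*Proof.* Introduce one variable per location, and assign its two literals to the at most two agents that can use it. This gives a separated system with the same runs. ∎

## 7 Discussion

### 7.1 Tasks with Many Recaptures

Separation is essential in two places. First, if several tokens can use the same gate, one blocker may stop several of them at once. The blockers then need not form a forest, and the factor 4 in the proof of Proposition 8 may compound. Second, Lemma 7 needs the gate to be empty after a departure, which fails if another token is following.

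We do not know whether these obstacles can be overcome, or whether they can be exploited to force exponential plans. When the goal is a complete state, goal separation is a strong restriction. Theorem 10 still applies to such tasks, but we have no general bound on $r$.

### 7.2 More Conflicts per Position

In a separated system, each position excludes at most one position of another token. This cannot be relaxed unless NP = PSPACE. The restricted sliding token puzzles of Bonsma and Cereceda (2009), which are based on those of Hearn and Demaine (2005), confine each token to its own edge or triangle. Each position excludes at most two positions of other tokens, and reachability is PSPACE-complete.

## 8 Related Work

### 8.1 Restricted STRIPS Planning

Bylander (1994) showed that planning with one precondition is polynomial for a fixed number of goals. He also showed NP-completeness for one precondition and one positive effect. Neither result covers many goals together with variables that change repeatedly.

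The closest work is by Edelkamp et al. (2026), who introduce the literal graph and decompose plans into the subplans of individual goals. These subplans correspond to our tokens. They observe in examples that diverging subplans eventually use distinct actions, and they give tasks with quadratically long plans. Theorem 9 supplies a polynomial bound for subplans that use distinct literals.

### 8.2 Token Motion and Spanning Trees

Polynomial solutions are known for pebble motion on undirected graphs (Kornhauser et al. 1984) and on directed graphs (Nebel 2024). There, all agents use the same graph, whereas in Corollary 12 each agent has its own.

Several ingredients of our proof come from elsewhere.

- Lemma 4 is a version of the theorem of Lovász (1977) on transforming spanning trees by reattaching leaves, proved here with the order of Lempel et al. (1967). We claim no novelty for it.
- The deletion of a pointer cycle in Lemma 3 resembles cycle popping (Wilson 1996) and the shortening of firing sequences in marked graphs (Desel and Esparza 1995).
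- Singling out the heaviest token in Proposition 8 is the heavy-path argument of Sleator and Tarjan (1983).

### 8.3 Omission-based Abstraction

Our omission of tokens is analogous to the omission of atoms by Saribatur and Eiter (2020), from whom we take the terms *faithful*, *blocker* and *putting back*. Their blockers explain why a program has no answer set, while ours explain why a token cannot move reversibly. We also need a bound on the cost of putting back, which Lemma 4 provides.

## 9 Conclusion

We have shown that conflicts between causal chains cannot by themselves force superpolynomial plans in $\mathrm{STRIPS}^1_1$. The proof omits blockers temporarily and puts them back at quadratic cost. It yields NP-completeness for goal-separated tasks and short solutions for path finding with pairwise shared locations.

**Outlook and future work.** Membership of unrestricted $\mathrm{STRIPS}^1_1$ in NP remains open. By Theorem 10, it would follow from a polynomial bound on recaptures. Conversely, any family with exponentially long shortest plans must force some causal chain to recapture one literal exponentially often. We have made no attempt to optimize the exponents.
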